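\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Aff}{\mathbf{A}}
\newcommand{\BB}{\mathfrak{B}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\gl}{\mathfrak{g}}

\begin{document}
\title{Hilbert schemes of at most six points}
\author{Claude}
\date{Autonomous unpublished manuscript}

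\begin{abstract}
We prove that the Hilbert scheme of at most six points on a smooth complex variety of any dimension, taken with its reduced structure, is normal and Gorenstein with rational singularities. For at most five points we show that the Hilbert scheme is itself reduced. Along the way we prove that the variety of commuting triples of $d\times d$ matrices is normal for $d\leq 6$. We close by explaining what is missing for seven points.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $X$ be a smooth quasi-projective variety over $\CC$. The Hilbert scheme $\Hilb^d(X)$ of $d$ points is smooth when $X$ is a surface \cite{Fogarty}, but in higher dimension little is known about its singularities, even for small $d$. It is irreducible for $d\leq 7$, and reducible for $d\geq 8$ once $\dim X\geq 4$ \cite{Mazzola,CEVV}. Jelisiejew \cite{Jel} showed that it can be non-reduced, and Szachniewicz \cite{Sza} found an example with $d=13$.

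A conjecture of Haiman \cite[Conjecture 5.2.1]{Haiman} would imply that the smoothable component, with its reduced structure, is always normal and Cohen--Macaulay. Ercan \cite{Ercan} has disproved Haiman's conjecture. Ga\l\k{a}zka and Micha\l ek \cite{GM} state its consequence for the smoothable component as a separate conjecture, and show that this component is not Gorenstein for ten points in $\Aff^9$. They also report a gap in the argument of \cite{Lee} that it is not Cohen--Macaulay for nine points. A preprint of Ga\l\k{a}zka on non-normal smoothable components, which we have not seen, is cited in \cite{Ercan}. The problem is therefore to decide for which $d$ the prediction holds in every dimension.

Positive results have come from explicit local equations. Katz \cite{Katz} described the singularities for four points. Hu \cite{Hu} proved that the Hilbert scheme of a threefold is normal and Gorenstein for $d\leq 7$, with rational singularities for $d\leq 6$. The worst point for a given $d$, the square of a maximal ideal, only appears in dimension $d-1$. Its local equations are known \cite{IMP}, but to our knowledge normality at this point was open for all $d\geq 5$. In this paper we settle the cases $d=5$ and $d=6$.

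\begin{mainthm}\label{A}
Let $X$ be a smooth quasi-projective complex variety of any dimension.
\begin{enumerate}
\item[(i)] If $d\leq 6$, then $\Hilb^d(X)_{\red}$ is normal and Gorenstein, with rational singularities.
\item[(ii)] If $d\leq 5$, then $\Hilb^d(X)$ is reduced.
\end{enumerate}
\end{mainthm}

The proof uses no computer. A failure of normality or reducedness produces a Borel-fixed vector for $\GL(d-1)$ at the worst point. The negative entries of its weight correspond to elements of a finite algebra, the positive entries to linear forms on it, and there are only $d-1$ entries. Thus for $d\leq 6$ it suffices to study invariants of one linear form and invariants of three elements. We treat the former by induction on the rank of a Hankel matrix. The latter are controlled by the following result.

\begin{mainthm}\label{B}
For $d\leq 6$ the variety of commuting triples of complex $d\times d$ matrices is normal.
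\end{mainthm}

This variety is irreducible for $d\leq 6$ \cite{Omladic}. For commuting pairs, Sempliner and Yang \cite{SY} recently proved that the scheme is normal for every $d$. We use their theorem only for Theorem \ref{A}(ii).

Several of our tools have precedents. The link between Hankel determinants and products of alternating polynomials underlies \cite{ES}, as well as the work on secant varieties in \cite{CLPS,AP}. Theorem \ref{B} is proved by viewing commuting triples as critical points of $\Tr(z[x,y])$. It is in the spirit of the normality theorem of Schnell and Yang for centres of minimal exponent \cite{SchY}. In place of Hodge theory we use the twisted de Rham differential in characteristic $p$, familiar from \cite{OV}.

We do not reach $d=7$, and we do not prove reducedness for $d=6$. Section \ref{seven} discusses both limitations.

\section{Preliminaries}

Here we replace the Hilbert scheme by a scheme of algebra structures and describe its invariants.

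\subsection{The scheme of algebras}
Let $A=\CC^d$, and let $\BB_d$ be the affine scheme of commutative associative products on $A$ together with a unit \cite{Poonen1}. The group $\GL(A)$ acts on $\BB_d$, and the \'etale algebras form a smooth open orbit $\GL(A)/S_d$. The frame bundle of the universal algebra on $\Hilb^d(\Aff^N)$ is an open subscheme of $\BB_d\times A^N$. The completed local rings of $\Hilb^d(X)$ are among those of $\Hilb^d(\Aff^{\dim X})$. It therefore suffices to prove Theorem \ref{A} for $\BB_d$.

We assume $d\leq 6$ until Section \ref{seven}. Then $\BB_d$ is irreducible \cite[Theorem 1.1]{CEVV} and has finitely many orbits \cite{Poonen2}. We write $O_d$ for its coordinate ring, $\nn_d$ for the nilradical, $R_d=O_d/\nn_d$, and $\widetilde R_d$ for the normalization of $R_d$. Multiplication by an element $x$ of an algebra is denoted by $L_x$, and $\Tr x$ means $\Tr L_x$.

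\begin{lemma}\label{codim}
The algebras that are not generated by one element form a subset of codimension at least $2$ in $\BB_d$. In particular, so do the non-Gorenstein algebras.
\end{lemma}
\begin{proof}
There are finitely many orbits, and the codimension of an orbit is the dimension of the space of derivations of the algebra. An algebra as in the statement has a local factor whose cotangent space has dimension at least $2$. Every linear map from this cotangent space to the socle defines a derivation.
\end{proof}

\subsection{Borel-fixed vectors}
Write $A=\CC e_0\oplus V$. Let $X_d\subseteq\BB_d$ be the subscheme on which $e_0$ is the unit and $\Tr$ vanishes on $V$. The pair consisting of the unit and the trace defines a map $\BB_d\to\GL(A)/\GL(V)$ with fibre $X_d$. Thus $\GL(A)$-equivariant $O_d$-modules are equivalent to $\GL(V)$-equivariant $\CC[X_d]$-modules.

The centre of $\GL(V)$ grades $\CC[X_d]$ positively: the coefficients of the two components $\Sym^2V\to V$ and $\Sym^2V\to\CC e_0$ of the product have degrees $1$ and $2$. The vertex of $X_d$ is the algebra with $V^2=0$. Let $\mm\subseteq O_d$ be the ideal of its orbit.

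For an equivariant $O_d$-module $M$ put
\[
M^{m,n}=\big(M\otimes\CC[A^m\times (A^*)^n]\big)^{\GL(A)}.
\]
This is an exact functor of $M$. We denote a point of $A^m\times(A^*)^n$ by $(x_1,\dots,x_m,\xi_1,\dots,\xi_n)$.

\begin{lemma}\label{borel}
Let $d\geq 3$ and let $M$ be a finitely generated equivariant $O_d$-module. If $M^{d-3,n}=0$ for all $n$ and $(M/\mm M)^{m,1}=0$ for all $m$, then $M=0$.
\end{lemma}
\begin{proof}
Suppose $M\neq0$. By the graded Nakayama lemma, its fibre $E$ at the vertex of $X_d$ is a non-zero representation of $\GL(V)$. Choose a Borel-fixed line in $E^*$, of weight $\lambda=(\lambda_1\geq\dots\geq\lambda_{d-1})$. If $\lambda$ has at most $m$ negative and at most $n$ positive entries, then the irreducible representation of highest weight $\lambda$ occurs in
\[
\Sym((V^*)^{\oplus m})\otimes\Sym(V^{\oplus n})\subseteq\CC[A^m\times(A^*)^n].
\]
In that case $(M/\mm M)^{m,n}=(E\otimes\CC[A^m\times(A^*)^n])^{\GL(V)}\neq0$. But $\lambda$ has either at most one positive entry or at most $d-3$ negative entries.
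\end{proof}

\subsection{Generators and relations for the invariants}
Fix $m$ and let $P=\CC[x_1,\dots,x_m]$. We regard $P^{\otimes n}$ as the ring of polynomials in $n$ points $a_1,\dots,a_n\in\Aff^m$, and put $[n]=\{1,\dots,n\}$. An \emph{alternant} on a subset $\Sigma\subseteq[n]$ is a determinant $\det(f_i(a_j))_{1\leq i\leq|\Sigma|,\,j\in\Sigma}$ with $f_i\in P$.

Let $T_d$ be the symmetric algebra on symbols $t(f)$, linear in $f\in P$, modulo $t(1)=d$. Sending $t(f)$ to $\Tr f(x)$ and $f\in P$ to $f(x)\in A$ gives a map
\[
T_d\otimes P^{\otimes n}\longrightarrow\Gamma_d(n):=\big(O_d\otimes\CC[A^m]\otimes A^{\otimes n}\big)^{\GL(A)}.
\]
For $h\in P$ and a linear map $\ell$ from $P$ to a commutative $\CC$-algebra, define $e_b(h;\ell)$ by
\[
\sum_{b\geq0}e_b(h;\ell)s^b=\exp\Big(\sum_{k\geq1}(-1)^{k-1}\ell(h^k)s^k/k\Big).
\]

\begin{lemma}\label{FT}
The map $T_d\otimes P^{\otimes n}\to\Gamma_d(n)$ is surjective. In particular, $O_d^{m,n}$ is generated by the functions $\Tr f(x)$ and $\xi_j(f(x))$. The kernel is spanned by the elements obtained by applying $t$ to the last $n'-n$ factors of
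\begin{equation}\label{rel}
g\cdot\alpha\cdot e_b\Big(h;\,t-\sum_{j\in\Sigma}\mathrm{ev}_{a_j}\Big)\in T_d\otimes P^{\otimes n'}.
\end{equation}
Here $n'\geq n$, $g\in T_d\otimes P^{\otimes n'}$, $h\in P$, $\alpha$ is an alternant on $\Sigma\subseteq[n']$, and $|\Sigma|+b=d+1$.
\end{lemma}
\begin{proof}
We use the two fundamental theorems of invariant theory for $\GL(A)$ \cite{Procesi}. Together with the exactness of invariants, they show that $\Gamma_d(n)$ is spanned by the contraction diagrams with $n$ free outputs built from the symmetric product, the unit and the $x_i$. The relations come from the associativity and unit axioms, and from antisymmetrizing $d+1$ edges.

Every vertex has exactly one outgoing edge. So a connected diagram is a rooted tree or has a single cycle, and the axioms reduce it to $f(x)$ or $\Tr f(x)$ for a monomial $f$. Thus the span of the diagrams modulo the axioms is $T_d\otimes P^{\otimes n}$.

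Now cut the $d+1$ antisymmetrized edges of a diagram. This creates $d+1$ loose sources and $d+1$ loose targets. If two loose sources lie in one component, the alternating sum vanishes by commutativity. A component with a cycle is the trace of an additional free output. So we may assume that each loose source flows either to its own free output, or to a loose target after multiplication by a polynomial. Let $\Sigma$ be the set of outputs of the first kind, and let $h_1,\dots,h_b$ be the multipliers of the second kind. The other $|\Sigma|$ loose targets receive polynomials $f_i$.

The alternating sum is symmetric and multilinear in the $h_i$, so by polarization we may take all $h_i=h$. In its exponential generating function with respect to $b$, the closed cycles contribute $\sum_b e_b(h;t)s^b$. The strand ending at $j\in\Sigma$ contributes $(1+sh(a_j))^{-1}$. This gives \eqref{rel}.
\end{proof}

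\section{Invariants of one linear form}\label{one}

In this section we verify the second hypothesis of Lemma \ref{borel} for $\widetilde R_d/R_d$ and for $\nn_d$, assuming the theorem for fewer points.

Let $S$ be the symmetric algebra on symbols $\xi(f)$, linear in $f\in P$. By Lemma \ref{FT}, $S\otimes T_d$ surjects onto $O_d^{m,1}$. Let $H_r\subseteq S$ be the ideal generated by the Hankel minors $\det(\xi(f_ig_j))_{1\leq i,j\leq r}$, with $H_0=S$.

For an algebra structure on $B=\CC^r$ and $\xi\in B^*$, let $\Delta_r$ be the determinant of the bilinear form $(u,v)\mapsto\xi(uv)$. In $O_r^{m,1}$ we have
\begin{equation}\label{hankel}
\det(\xi(f_ig_j))=\Delta_r\cdot\det(f_1(x),\dots,f_r(x))\cdot\det(g_1(x),\dots,g_r(x)).
\end{equation}
Multiplying this minor by $\Tr h(x)$ gives the sum of the $r$ minors obtained by replacing one $f_i$ by $hf_i$. Hence the image of $H_r$ in $O_r^{m,1}$ is an ideal. The image of $H_{r+1}$ is zero. For $d\geq3$ the coefficients of $\Delta_d$ lie in $\mm$, because the form has rank at most $2$ when $V^2=0$.

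Sending $B$ to $B\times\CC^{d-r}$ and extending $\xi$ by zero defines a homomorphism
\[
\iota_r:O_d^{m,1}\longrightarrow O_r^{m,1}\otimes(P^{\otimes(d-r)})^{S_{d-r}},\qquad
\xi(f)\mapsto\xi(f),\quad \Tr f\mapsto\Tr_Bf+\sum_{i=1}^{d-r}f(a_i).
\]

\begin{proposition}\label{normalone}
Let $d\geq 3$ and assume that $R_r$ is normal for all $r<d$. Then $\widetilde R_d^{m,1}=R_d^{m,1}+(\mm\widetilde R_d)^{m,1}$.
\end{proposition}
\begin{proof}
Let $F\in\widetilde R_d^{m,1}$. It is regular over the \'etale locus, so $\iota_rF$ is defined as a rational function. It is integral, and therefore regular for $r<d$. We put $\iota_dF=F$.

Suppose that $r=0$, or that $0<r\leq d$ and $\iota_{r-1}F=0$. We claim that $\Delta_r$ divides $\iota_rF$ over $\widetilde R_r$. For $B=\CC^r$ with the standard product and $\xi=(y_1,\dots,y_r)$ we have $\Delta_r=y_1\cdots y_r$. So over the \'etale locus the divisor of $\Delta_r$ is reduced, and $\iota_rF$ vanishes on it. A component of this divisor that misses the \'etale locus would be the preimage of a divisor of non-Gorenstein algebras. Lemma \ref{codim} excludes this, and the claim follows from normality.

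Let $r<d$. The quotient $\iota_rF/\Delta_r$ is a covariant with values in $(\bigwedge^rB)^{\otimes2}\subseteq B^{\otimes 2r}$. By Lemma \ref{FT} and \eqref{hankel}, $\iota_rF$ lies in the image of $H_r\otimes(P^{\otimes(d-r)})^{S_{d-r}}$. The second factor is generated by the power sums $\sum_if(a_i)=\iota_r(\Tr f)-\Tr_Bf$, and $\Tr_Bf$ preserves the image of $H_r$. Hence $\iota_rF=\iota_rF'$ for some $F'\in R_d^{m,1}$, and we may replace $F$ by $F-F'$.

After doing this for $r=0,\dots,d-1$ we have $\iota_{d-1}F=0$. Then $\Delta_d$ divides $F$, so $F\in(\mm\widetilde R_d)^{m,1}$.
\end{proof}

To treat nilpotents we also need the relations among the Hankel minors.

\begin{lemma}\label{inj}
If $O_r$ is a domain, then $H_r/H_{r+1}\to O_r^{m,1}$ is injective.
\end{lemma}
\begin{proof}
For $n\geq r$ let $\mathcal J_n\subseteq P^{\otimes n}$ be the ideal generated by the alternants on subsets of size $r+1$. Let $\pi:T_r\otimes P^{\otimes n}\to P^{\otimes n}$ be the $P^{\otimes n}$-algebra map with $\pi(t(f))=f(a_1)+\dots+f(a_r)$. Let $\Alt$ be the projection onto the polynomials that are antisymmetric in $a_1,\dots,a_r$. We first show that
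\begin{equation}\label{claim}
\Alt\pi\big(\ker(T_r\otimes P^{\otimes n}\to\Gamma_r(n))\big)\subseteq\mathcal J_n.
\end{equation}

Under $\pi$, applying $t$ to the factor $n+1$ becomes the operator $\varphi\mapsto\sum_{i\leq r}\varphi|_{a_{n+1}=a_i}$. This commutes with $\Alt$ and maps $\mathcal J_{n+1}$ to $\mathcal J_n$. So it suffices to treat an element \eqref{rel} with $n'=n$, $g\in P^{\otimes n}$ and $|\Sigma|+b=r+1$. Put $U=[r]\setminus\Sigma$ and $W=\Sigma\setminus[r]$. Then $b=|U|-|W|+1$, and we must show that the coefficient of $s^b$ in
\[
\Alt\Big(g\,\alpha\prod_{i\in U}(1+sh(a_i))\Big)\Big/\prod_{j\in W}(1+sh(a_j))
\]
lies in $\mathcal J_n$.

We may symmetrize $g$ in the points indexed by $\Sigma\cap[r]$. A power sum in these points is a power sum over $[r]$ minus a power sum over $U$. Polynomials symmetric in $a_1,\dots,a_r$ commute with $\Alt$, so we may assume $g=\prod_{i\in U}g_i(a_i)$.

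By Laplace expansion, the numerator is now a constant multiple of a determinant with columns indexed by $[r]\cup W$. It has $|\Sigma|$ rows given by evaluating the polynomials that define $\alpha$. For each $i\in U$ it has a row which evaluates $g_i(1+sh)$ on $[r]$ and is zero on $W$. Write each row of the latter type as a full evaluation row minus a row supported on $W$, and expand by multilinearity. Consider a term with $k$ rows supported on $W$.
\begin{itemize}
\item If $k>|W|$, it is zero.
\item If $k<|W|$, it has at least $r+1$ full evaluation rows, and so lies in $\mathcal J_n[s]$.
\item If $k=|W|$, it is $\prod_{j\in W}(1+sh(a_j))$ times a polynomial in $s$ of degree at most $|U|-|W|<b$.
\end{itemize}
This proves \eqref{claim}.

Now let $F\in H_r$ be homogeneous of degree $r+k$, with image zero in $O_r^{m,1}$. Put $n=2r+k$ and define
\[
\kappa:P^{\otimes n}\to S,\qquad f_1\otimes\dots\otimes f_n\mapsto\prod_{i\leq r}\xi(f_if_{r+i})\prod_{j>2r}\xi(f_j).
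\]
Then $F=\kappa(\varphi)$ for some $\varphi\in\bigwedge^rP\otimes\bigwedge^rP\otimes\Sym^kP\subseteq P^{\otimes n}$. Since $\Delta_r$ is a non-zero-divisor, \eqref{hankel} shows that $\varphi$ maps to zero in $\Gamma_r(n)$. By \eqref{claim}, $\varphi=\Alt\pi(\varphi)\in\mathcal J_n$.

Finally, consider a decomposable tensor times an alternant on a set $\Sigma$ of size $r+1$. If $\Sigma$ contains both $i$ and $r+i$ for some $i\leq r$, then $\kappa$ kills it. Otherwise $\kappa$ sends it to a multiple of a Hankel minor of size $r+1$. Thus $F\in H_{r+1}$.
\end{proof}

\begin{proposition}\label{reducedone}
Let $d\geq3$ and assume that $O_r$ is a domain for all $r<d$. Then $\nn_d^{m,1}=(\mm\nn_d)^{m,1}$.
\end{proposition}
\begin{proof}
Let $F\in\nn_d^{m,1}$. For $r<d$ the target of $\iota_r$ is reduced, so $\iota_rF=0$. We show by induction that $F\in H_rO_d^{m,1}$ for all $r\leq d$.

Assume this for some $r<d$, and let $M=H_r/H_{r+1}$. Then $M\otimes T_d$ surjects onto $H_rO_d^{m,1}/H_{r+1}O_d^{m,1}$. By Lemma \ref{inj} we may identify $M$ with an ideal of $O_r^{m,1}$. The change of variables $t'(f)=t(f)-\Tr_Bf$ identifies $M\otimes T_d$ with $M\otimes T_{d-r}$. In these variables $\iota_r$ is the identity of $M$ tensored with
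\[
T_{d-r}\to P^{\otimes(d-r)},\qquad t'(f)\mapsto\sum_if(a_i).
\]
The kernel of this last map is generated by the elements $e_{d-r+1}(h;t')$ (see \cite{Vaccarino}). Indeed, their polarizations rewrite a product of $d-r+1$ symbols $t'(f)$ in terms of shorter products. Products of at most $d-r$ power sums of non-constant monomials are linearly independent.

It follows that the class of $F$ is an $(S\otimes T_d)$-linear combination of the elements $\det(\xi(f_ig_j))\,e_{d-r+1}(h;t')$. By the description of $\Tr_B$ following \eqref{hankel}, such an element is represented by applying $\kappa$ to a relation \eqref{rel} for $\Gamma_d(2r)$ with $\Sigma=[r]$. That representative is zero in $O_d^{m,1}$. Hence $F\in H_{r+1}O_d^{m,1}$.

For $r=d$, equation \eqref{hankel} gives $F=\Delta_dG$ with $G\in O_d\otimes\CC[A^m\times A^*]$. Since $R_d$ is a domain, the coefficients of $G$ lie in $\nn_d$. Those of $\Delta_d$ lie in $\mm$, and the result follows.
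\end{proof}

\section{Commuting triples}\label{triples}

This section is devoted to Theorem \ref{B}. We bound a log canonical threshold, and then use the bound in large characteristic. Let $2\leq d\leq6$, let $\gl$ be the space of $d\times d$ matrices with its standard Hermitian norm, and put $c=d^2-d$. For $x\in\gl$ let $\gamma(x)$ be the discriminant of the characteristic polynomial, and let
\[
\mathcal W(x)=1\wedge x\wedge\dots\wedge x^{d-1}\in\textstyle\bigwedge^d\gl.
\]

\subsection{An integral}

\begin{proposition}\label{integral}
For $d\leq6$ the function $\|\mathcal W\|^{-4}$ is locally integrable on $\gl$.
\end{proposition}
\begin{proof}
By homogeneity it suffices to integrate over the unit ball. Let $U_d$ be the group of unipotent upper triangular matrices. For $u\in U_d$ put $\bar u=u^{-1}$, $\epsilon_k=uE_{kk}\bar u$ and $\epsilon(u)=\epsilon_1\wedge\dots\wedge\epsilon_d$. Almost every $x$ is unitarily conjugate to some $\sum_k t_k\epsilon_k$. For unitarily invariant functions, Weyl's integration formula replaces $dx$ by a constant times $|\mathcal V(t)|^4\,dt\,du$, where $\mathcal V$ is the Vandermonde determinant. We have $\mathcal W(\sum t_k\epsilon_k)=\mathcal V(t)\epsilon(u)$, and the volume of $\{t:\|\sum t_k\epsilon_k\|\leq1\}$ is proportional to $\|\epsilon(u)\|^{-2}$. So we must prove that
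\begin{equation}\label{Uint}
\int_{U_d}\|\epsilon(u)\|^{-6}\,du<\infty.
\end{equation}
Write an element of $U_{d+1}$ as $n\cdot\mathrm{diag}(u,1)$, with $n-1$ supported in the last column. Restricting to bounded $n$ shows that \eqref{Uint} for $d+1$ implies \eqref{Uint} for $d$. We may therefore take $d=6$.

Choose a smooth compactification of $U_6$, with normal crossing boundary, on which $\epsilon$ defines a morphism to projective space. Let $v$ be the valuation of a boundary divisor. Let $a-1$ be the order of $\bigwedge du_{ij}$ along it, and let $\delta$ be the largest pole order of a coordinate of $\epsilon$. Then \eqref{Uint} holds if $a+3\delta>0$ for all such $v$.

\emph{Minors.} The entry $(\epsilon_k)_{ij}=u_{ik}\bar u_{kj}$ vanishes unless $i\leq k\leq j$. Start from one vertex of $[6]$ and enlarge it to $[6]$ through a chain of intervals. At each step join the new vertex to any earlier one. We call the resulting tree \emph{admissible}. Give its edge $(i,j)$, $i<j$, the label $u_{ij}$ if $j$ was the new vertex, and $\bar u_{ij}$ if $i$ was.

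Consider the coordinate of $\epsilon$ given by the diagonal position of the first vertex and the positions of the edges. It is a triangular determinant, equal up to sign to the product of the labels. We may also replace any label by $1$, by using the diagonal position of the new vertex. Thus $\delta$ is at least the pole order of any subproduct of the labels of an admissible tree.

\emph{The inequality $a+3\delta\geq0$.} For $i<j$ let $w_{ij}$ be whichever of $u_{ij},\bar u_{ij}$ has the larger valuation, and put $r_{ij}=-v(w_{ij})$. We have
\begin{equation}\label{inverse}
u_{ij}+\bar u_{ij}=-\sum_{i<k<j}u_{ik}\bar u_{kj}.
\end{equation}
So the $w_{ij}$ are coordinates on $U_6$ with Jacobian $\pm1$. Hence $a=a_0-\sum r_{ij}$, where $a_0-1$ is the order of $\bigwedge dw_{ij}/w_{ij}$. A toric pair is log canonical and its log canonical places are toric. Thus $a_0\geq0$, with equality only if $v$ is a monomial valuation in the $w_{ij}$.

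Divide $[6]$ into the blocks $\{1,2\}$, $\{3,4\}$, $\{5,6\}$. The four edges between two blocks form two perfect matchings. Give one matching to each of the two blocks, in either order. The edge inside a block, together with the two matchings given to it, is an admissible tree grown from that block. These three trees partition the $15$ edges. Therefore $\sum r_{ij}\leq3\delta$ and $a+3\delta\geq a_0\geq0$.

\emph{Strictness.} Suppose that $a+3\delta=0$. Then $v$ is monomial in the $w_{ij}$, and the sum of the $r_{ij}$ over any one of the above trees equals $\delta$. Omitting a label shows that all $r_{ij}\geq0$.

An edge $(i,j)$ between two blocks occurs in these trees with either label, so $u_{ij}$ and $\bar u_{ij}$ both have pole order $r_{ij}$. As a polynomial in $w$, the right side of \eqref{inverse} contains each monomial $w_{ik}w_{kj}$. Hence
\begin{equation}\label{super}
r_{ik}+r_{kj}\leq r_{ij}\qquad\text{for $i<k<j$.}
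\end{equation}
Take a tree grown from $\{3,4\}$ that contains $(3,6)$. We may add the vertex $6$ last and join it to $1$ instead, which gives $r_{16}\leq r_{36}$. In the same way $r_{16}\leq r_{13}$. Now \eqref{super} gives $r_{16}=0$, then $r_{1j}=0$ for all $j$, and then $r_{kj}=0$ for all $k<j$. So the monomial valuation $v$ is trivial, a contradiction.
\end{proof}

Let $\mu_{ij}$ be the entries of $[x,y]$ and let $I$ be the ideal that they generate. In a polynomial ring over $\mathbf F_p$, let $\mathfrak a_p$ be the ideal generated by the $p$-th powers of the variables.

\begin{corollary}\label{threshold}
There is an $\eta>0$ with the following property. For all large primes $p$ there are integers $j\leq c(p-1)$ and $\nu\geq\eta p$ such that $I^j\gamma^\nu\not\subseteq\mathfrak a_p$ and $c(p-1)-j=o(p)$.
\end{corollary}
\begin{proof}
Integrability is an open condition on the exponents, as one sees on a log resolution. So $\|\mathcal W\|^{-4}|\gamma|^{-2/b}$ is locally integrable for some integer $b>0$.

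For $\gamma(x)\neq0$ the operator $\operatorname{ad}x$ has $c$ non-zero singular values $s_i$, and $\prod s_i=\|\mathcal W(x)\|^2$. Indeed, the trace form and the wedge product identify $\bigwedge^c\operatorname{ad}x$ with $\pm\mathcal W(x)\otimes\mathcal W(x)$. This is clear for diagonal $x$, and the identifications are equivariant and isometric. In suitable unitary coordinates $y_i$ we get
\[
\|[x,y]\|^{2c}=\Big(\sum_{i=1}^c s_i^2|y_i|^2\Big)^c\geq\|\mathcal W(x)\|^4\prod_{i=1}^c|y_i|^2.
\]
Integrating first in $y$ shows that $(\|[x,y]\|^{bc}|\gamma|)^{-2\theta/b}$ is locally integrable for $0<\theta<1$. Thus $\mathfrak b=I^{bc}\gamma$ has log canonical threshold at least $1/b$ at the origin.

Let $\nu$ be the largest integer with $\mathfrak b^\nu\not\subseteq\mathfrak a_p$. If $\mathfrak b$ has $g$ generators, its $F$-pure threshold modulo $p$ lies between $\nu/p$ and $(\nu+g)/p$. The $F$-pure thresholds converge to the log canonical threshold as $p\to\infty$ \cite[Theorem 3.4]{MTW}. Hence $\liminf\nu/p\geq1/b$, and we take $j=\min(bc\nu,c(p-1))$.
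\end{proof}

\subsection{An exponential in characteristic $p$}
Let $\mathcal P=\mathbf Z[x,y,z]$ be the polynomial ring in the entries of three matrices, and let $f=\Tr(z[x,y])$. The partial derivatives of $f$ generate the ideal $J$ of the scheme of commuting triples. The open subscheme where $\gamma(x)\neq0$ is a vector bundle over an open subset of $\gl$. Its closure $C$ is defined by $\mathfrak q=J:\gamma^\infty$, and is the variety of Theorem \ref{B}.

Let $p$ be a large prime. Then $\mathcal P/(\mathfrak q,p)$ is a domain in which $\gamma\neq0$. Let $\Lambda$ be its local ring at the origin, and write $X,Y,Z$ for the images of the three matrices. Put
\[
N=\Lambda[x,y,z]/(x_{ij}^p-X_{ij},\ y_{ij}^p-Y_{ij},\ z_{ij}^p-Z_{ij}).
\]
This is a free $\Lambda$-module on the monomials with exponents less than $p$. The partial derivatives act on it $\Lambda$-linearly. For $G\in\mathcal P$, the element $G(x,y,z)^p\in N$ is the image $\overline G$ of $G$ in $\Lambda$. Put $D=c(p-1)$.

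\begin{lemma}\label{exp}
There is a polynomial $\sigma=\sum_{i=0}^D\sigma_i\tau^i\in N[\tau]$ with $\sigma_0=1$ such that, for every partial derivative $\partial$,
\begin{equation}\label{ode}
\partial\sigma=\tau(\partial f)\sigma.
\end{equation}
\end{lemma}
\begin{proof}
Let $K$ be the fraction field of $\Lambda$. The ring $N\otimes\overline K$ is Artinian local, and its non-units have $p$-th power zero. At its closed point the three matrices commute and $x$ has distinct eigenvalues. So $x$ can be diagonalized over this ring, with eigenvalues $t_i$. Let $y',z'$ be the other two matrices in an eigenbasis. Then $f=\sum_{i\neq k}u_{ik}v_{ik}$, where $u_{ik}=(t_i-t_k)y'_{ik}$ and $v_{ik}=z'_{ki}$ are non-units. Since $u_{ik}^p=v_{ik}^p=0$, the polynomial
\[
\prod_{i\neq k}\ \sum_{l=0}^{p-1}\frac{(\tau u_{ik}v_{ik})^l}{l!}
\]
satisfies \eqref{ode}. It has constant term $1$ and degree at most $D$. These conditions are linear, so they have a solution $\sigma\in(N\otimes K)[\tau]$.

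The degree in $z$ defines a $\mathbf Z/p$-grading of $N$ with $\Lambda$ in degree $0$. Give $\tau$ degree $-1$. Then \eqref{ode} is homogeneous, and we may assume that $\sigma$ has degree $0$.

Suppose that $\sigma\notin N[\tau]$. Its class modulo $N[\tau]$ is a non-zero solution of \eqref{ode} in $(M\otimes_\Lambda N)[\tau]$, for a finitely generated submodule $M\subseteq K/\Lambda$. This class has constant term zero. Take its leading form for the filtration of $M$ by powers of the maximal ideal of $\Lambda$, and apply a suitable linear functional. We obtain a non-zero solution $\rho=\sum_{i=1}^D\rho_i\tau^i$ of degree $0$ for the $\mathbf Z/p$-grading, with $\rho_i\in\mathbf F_p[x,y,z]/\mathfrak a_p$.

The lowest non-zero coefficient $\rho_l$ is killed by all partial derivatives, so it is a constant. Hence $p$ divides $l$, and $l\geq p$. The derivatives of $f$ in the entries of $z$ are the $\mu_{ik}$, which do not involve $z$. So $\partial_z^\beta\rho=\tau^{|\beta|}\mu^\beta\rho$ for every multi-index $\beta$, and therefore $\mu^\beta\rho_l=\partial_z^\beta\rho_{l+|\beta|}$. This vanishes when $|\beta|>D-p$. Thus $I^{D-p+1}\subseteq\mathfrak a_p$, which contradicts Corollary \ref{threshold}.
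\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
It suffices to work over $\mathbf Q$. Since $C$ is smooth where $\gamma\neq0$, a homogeneous element of the normalization has the form $G/\gamma^a$ with $G$ homogeneous. It is a root of a monic polynomial $\chi$ of some degree $n$ with coefficients in $\mathcal P\otimes\mathbf Q$. After multiplying $G$ and $\gamma^a$ by a power of $\gamma$, we may assume that $\gamma^{an}\chi(G/\gamma^a)\in J$. We must show that $G\in\mathfrak q+(\gamma^a)$. This ideal is homogeneous, so it is enough to prove that $\overline G\in\overline\gamma^{\,a}\Lambda$ for all large $p$.

Let $\psi:N\to\Lambda$ be the coefficient of the monomial whose exponents all equal $p-1$. It vanishes on all partial derivatives. With $\sigma$ as in Lemma \ref{exp}, define $\varphi_i(h)=\psi(\sigma_ih)$ for $h\in\mathcal P/p$, where $\sigma_{D+1}=0$. Then
\[
\varphi_i(g^ph)=\overline g\,\varphi_i(h),\qquad
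\varphi_i(h\,\partial f)=\psi(h\,\partial\sigma_{i+1})=-\varphi_{i+1}(\partial h).
\]
Since $\partial(J^k)\subseteq J^{k-1}$, descending induction shows that $\varphi_i$ vanishes on $J^{2(D-i)+1}$.

Take $j$ and $\nu$ from Corollary \ref{threshold}, and put $s=2(D-j)+1=o(p)$. There are a multi-index $\beta$ with $|\beta|=j$ and a monomial $h_0$ such that $\psi(\mu^\beta\gamma^\nu h_0)$ is a unit of $\Lambda$. We have $\mu^\beta=\partial_z^\beta\sigma_j$, and $\gamma$ does not involve $z$. Integrating by parts, we find that $\varphi_j(\gamma^\nu h)$ is a unit for $h=\partial_z^\beta h_0$.

For large $p$ we have $ns\leq p$ and $ans\leq\nu$. Divide $T^p$ by $\chi(T)^s$, leaving a remainder of degree less than $ns$. Substituting $T=G/\gamma^a$ and multiplying by $\gamma^{ap}$ gives
\[
G^p\equiv\gamma^{a(p-ns)}H\pmod{J^s}
\]
for some polynomial $H$. Therefore
\[
\overline G\,\varphi_j(\gamma^\nu h)=\varphi_j(G^p\gamma^\nu h)=\varphi_j(\gamma^{ap}\gamma^{\nu-ans}Hh)=\overline\gamma^{\,a}\varphi_j(\gamma^{\nu-ans}Hh).
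\]
Hence $\overline G\in\overline\gamma^{\,a}\Lambda$.
\end{proof}

\section{Proof of the main theorem}\label{main}

We now combine the two previous sections. The link with commuting matrices is the equivariant morphism
\[
\BB_d\times A^m\times(A^*)^n\longrightarrow\gl^m\times A\times(A^*)^n
\]
that records $L_{x_1},\dots,L_{x_m}$, the unit, and the linear forms. By Lemma \ref{FT}, every element of $O_d^{m,n}$ is the pullback of an invariant of the target. The closure of the image consists of the points whose matrices are limits of simultaneously diagonalizable tuples. This holds because $\BB_d$ is irreducible and a general vector is cyclic for a general such tuple.

\begin{lemma}\label{matrices}
For $d\leq6$ and all $n$ we have $(\widetilde R_d/R_d)^{3,n}=0$ and $\nn_d^{2,n}=0$.
\end{lemma}
\begin{proof}
By the preceding remarks, $R_d^{3,n}\simeq\CC[C\times A\times(A^*)^n]^{\GL(A)}$. This ring is normal by Theorem \ref{B}. The domain $\widetilde R_d^{3,n}$ is finite over it. The two rings agree after inverting the invariant $\gamma(L_{x_1})$, since the algebra is \'etale where this function is non-zero. Hence they are equal.

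The scheme of commuting pairs of complex $d\times d$ matrices is normal \cite{SY}. Being a cone, it is integral. So $O_d^{2,n}$ is a quotient of an invariant ring that injects into $R_d^{2,n}$. This gives $\nn_d^{2,n}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(i)]
We prove that $R_d$ is normal by induction on $d$. For $d\leq2$ the scheme $\BB_d$ is smooth. For $3\leq d\leq6$ let $M=\widetilde R_d/R_d$. The space $M^{d-3,n}$ is a summand of $M^{3,n}$, which vanishes by Lemma \ref{matrices}. Proposition \ref{normalone} gives $(M/\mm M)^{m,1}=0$. Thus $M=0$ by Lemma \ref{borel}.

Now consider the normal variety $\mathcal Z=(\BB_d)_{\red}\times A$, and the map $\pi:\mathcal Z\to\gl\times A$ that records $L_x$ and the unit. Put $\mathcal V=\det(1,x,\dots,x^{d-1})$. Then $\pi$ maps $\{\mathcal V\neq0\}$ isomorphically onto the open set of matrices with a cyclic vector. Let $\omega$ be a constant volume form on $\gl\times A$, and let $\Omega=\pi^*\omega/\mathcal V^2$.

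The locus of \'etale algebras in $\mathcal Z$ has the \'etale cover $\GL(A)\times\CC^d$. On this cover $\pi(g,t)=(g\,\mathrm{diag}(t)\,g^{-1},\,g\cdot(1,\dots,1))$, whose Jacobian is a unit times $\mathcal V^2$. So $\Omega$ is regular and nowhere zero on the union of $\{\mathcal V\neq0\}$ and the \'etale locus. By Lemma \ref{codim} the complement has codimension at least $2$. Hence $\Omega$ generates the canonical sheaf of $\mathcal Z$.

The map $x\mapsto L_x$ is injective for every unital algebra. Thus $\|\mathcal W(L_x)\|$ is $|\mathcal V|$ times a positive continuous function on $\BB_d$. By Proposition \ref{integral}, $\Omega$ is locally square integrable, so it extends to a regular form on any resolution. Therefore $\mathcal Z$ has canonical singularities. These are rational, and in particular Cohen--Macaulay \cite[Theorems 5.10 and 5.22]{KM}. Since its canonical sheaf is trivial, $\mathcal Z$ is Gorenstein. The same properties follow for $(\BB_d)_{\red}$.
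\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(ii)]
Let $3\leq d\leq5$, and assume by induction that $O_r$ is a domain for $r<d$. Since $d-3\leq2$, Lemma \ref{matrices} gives $\nn_d^{d-3,n}=0$. Proposition \ref{reducedone} gives $(\nn_d/\mm\nn_d)^{m,1}=0$. Thus $\nn_d=0$ by Lemma \ref{borel}.
\end{proof}

\section{Six, seven and more points}\label{seven}

We record where the argument stops.

\subsection{Reducedness for six points}
By Theorem \ref{A}(ii), Proposition \ref{reducedone} applies to $d=6$. So by Lemma \ref{borel}, $\BB_6$ is reduced if and only if $\nn_6^{3,n}=0$ for all $n$. As in Lemma \ref{matrices}, this would follow if the scheme of commuting triples of $6\times6$ matrices were reduced. Theorem \ref{B} concerns only the underlying variety.

\subsection{Seven points}
For $d=7$ a weight may have four negative and two positive entries. Such a weight is reached neither by one linear form nor by three commuting matrices, and we do not know how to exclude it. For $d=8$ one meets weights with four negative and three positive entries. This matches the Hilbert function $(1,4,3)$ of the first non-smoothable algebras \cite{CEVV}.

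\subsection{Larger matrices}
The bound $d\leq6$ entered the proof that $C$ is normal only through the convergence of \eqref{Uint}. This integral diverges for $d\geq11$. To see this, write $d=a+b$ and let $u-1$ be supported in the upper right $a\times b$ block. Then $\epsilon_k=E_{kk}+[u-1,E_{kk}]$, and the commutators sum to zero. So $\epsilon(u)$ has degree at most $d-1$ in $ab$ variables. Multiplying $u$ on the left by bounded block diagonal elements of $U_d$, we see that \eqref{Uint} diverges when $ab\geq3(d-1)$. We have not decided whether it converges for $7\leq d\leq10$.

\end{document}
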